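\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\trans}{^\top}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oml}{{\bf m}}
\newcommand{\Rmn}{\operatorname{Mat}_n(\R)}
\newcommand{\Rsn}{\operatorname{Sym}_n(\R)}
\newcommand{\Rskewn}{\operatorname{Skew}_n(\R)}
\newcommand{\mptn}{\mathcal{S}}
\newcommand{\mptncl}{\mathcal{S}^{\rm cl}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\tr}{\operatorname{tr}}
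\newcommand{\diag}{\operatorname{diag}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\vspan}{\operatorname{span}}
\newcommand{\piner}{\operatorname{pin}}

\title{Bifurcation without strong properties in the inverse eigenvalue problem of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The bifurcation lemma of Fallat, Hall, Lin, and Shader says that a symmetric matrix with the strong spectral property (SSP) can be perturbed to have any nearby spectrum while keeping its graph. We prove a bifurcation lemma for arbitrary symmetric matrices. If the linear system defining the SSP has a $d$-dimensional solution space, then all but $d$ eigenvalues can be prescribed, and this is best possible for every $d$. We also show that a matrix with a multiple eigenvalue and $q\geq 2$ distinct eigenvalues has arbitrarily small perturbations with the same graph and between $q+1$ and $2q-1$ distinct eigenvalues. For $q\geq 7$, the upper bound cannot be lowered below $2q-4$. Finally, we answer the two open questions in the paper of Fallat et al. The numbers of distinct eigenvalues allowed by a graph need not form an interval, and can have gaps of linear length. Every spectrum allowed by a cycle is allowed with the SSP.
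\end{abstract}

\section{Introduction}

For a graph $G$ on $n$ vertices, $\mptn(G)$ denotes the set of real symmetric $n\times n$ matrices whose nonzero off-diagonal entries occur exactly at the edges of $G$. The diagonal is unrestricted. The inverse eigenvalue problem of a graph (IEP-$G$) is to describe the spectra of these matrices.

Much of the progress on the IEP-$G$ rests on transversality conditions. These are the strong Arnol'd property (SAP) of Colin de Verdi\`ere \cite{CdV}, and the strong spectral property (SSP) and strong multiplicity property (SMP) of Barrett et al.\ \cite{gSAP,IEPG2}. Fallat, Hall, Lin, and Shader \cite{FHLS} proved the bifurcation lemma: if $A\in\mptn(G)$ has the SSP, then every spectrum near that of $A$ occurs in $\mptn(G)$. They gave parallel statements for the SMP and the SAP. Versions have since appeared for discrete Schr\"odinger operators \cite{LL}, weighted Laplacians \cite{CFGL}, and symplectic eigenvalues \cite{GHSW}, each assuming a suitable strong property. When a strong property fails, the liberation lemma and its relatives \cite{IEPG2,LOSblock,LOSlib} compensate by adding edges to the graph.

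How much bifurcation survives if the graph is kept fixed and no strong property is assumed? One form of this question is posed in \cite[Section~4.1]{FHLS}. There it is shown that a matrix with the SMP and $q$ distinct eigenvalues yields matrices with the same graph and any number of distinct eigenvalues from $q$ to $n$, and it is asked whether the hypothesis is needed.

This paper answers both forms of the question. Section~\ref{sec:invft} records two consequences of the inverse function theorem. In Section~\ref{sec:bifur} we prove a bifurcation lemma for every matrix (Theorem~\ref{thm:bifur}), of which the lemma in \cite{FHLS} is the case of defect zero, and we show that the resulting number of prescribed eigenvalues is optimal. In Section~\ref{sec:app} we determine, up to an additive $3$, how far the number of distinct eigenvalues may be forced to jump under a small perturbation (Theorems~\ref{thm:jump} and~\ref{thm:sharp}). We also settle the question on cycles from \cite[Section~4.2]{FHLS} (Theorem~\ref{thm:cycle}). In Section~\ref{sec:gap} we show that jumps may be unavoidable even if all of $\mptn(G)$ is available (Theorem~\ref{thm:gap}). For instance, some connected graph allows $6$ distinct eigenvalues and more than $7$, but not exactly $7$.

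We write $q(A)$ for the number of distinct eigenvalues of $A$, and $q(G)$ for its minimum over $\mptn(G)$. The ordered multiplicity list of $A$ is $\oml(A)$, and $\piner(A)$ is the pair counting its positive and negative eigenvalues. Matrices carry the trace inner product and the Frobenius norm. A \emph{Jacobi matrix} is a symmetric tridiagonal matrix with positive superdiagonal. Its eigenvalues are simple. Any distinct real numbers, together with any unit vector having positive entries, are the eigenvalues and the first components of the unit eigenvectors of exactly one Jacobi matrix; see, e.g., \cite{dBG}.

\subsection{Strong properties and their defects}

Let $\mptncl(G)$ be the closure of $\mptn(G)$, which is a subspace of $\Rsn$. For $A\in\mptn(G)$, put
\[\begin{aligned}
Z_S(A)&=\{X\in\Rsn: A\circ X=I\circ X=AX-XA=O\},\\
Z_M(A)&=\{X\in Z_S(A): \tr(A^jX)=0\text{ for }j=0,\ldots,n-1\},\\
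Z_A(A)&=\{X\in\Rsn: A\circ X=I\circ X=AX=O\}.
\end{aligned}\]

\begin{definition}
The dimensions $\delta_S(A)$, $\delta_M(A)$, and $\delta_A(A)$ of these spaces are the \emph{spectral}, \emph{multiplicity}, and \emph{Arnol'd defects} of $A$.
\end{definition}

The SSP, the SMP, and the SAP say that the corresponding defect is zero. Each defect is the nullity of a linear system that depends continuously on $A\in\mptn(G)$, so it cannot increase under a sufficiently small perturbation within $\mptn(G)$. The orthogonal complements in $\Rsn$ are
\begin{equation}\label{eq:perp}
\begin{aligned}
Z_S(A)^\perp&=\mptncl(G)+\{AK-KA:K\in\Rskewn\},\\
Z_M(A)^\perp&=Z_S(A)^\perp+\vspan\{A^j:0\leq j<q(A)\},\\
Z_A(A)^\perp&=\mptncl(G)+\{L\trans\!A+AL:L\in\Rmn\};
\end{aligned}
\end{equation}
see \cite[Theorem~27]{gSAP} or \cite[Section~1.1]{FHLS}.

\section{Inverse function theorem}
\label{sec:invft}

To construct matrices we use the following standard form of the inverse function theorem.

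\begin{theorem}
\label{thm:invft}
{\rm \cite[Theorem~2.4]{FHLS}}
Let $F$ be a smooth map from an open subset of a finite-dimensional real vector space into another such space. If the derivative of $F$ at $u_0$ is surjective, then $F$ has a smooth right inverse that is defined near $F(u_0)$ and sends $F(u_0)$ to $u_0$.
\end{theorem}

We also need a way to rule matrices out. Let $\lambda$ be an eigenvalue of $A$ of multiplicity $m$. For $A'$ near $A$, the $m$ eigenvalues of $A'$ near $\lambda$ form the \emph{cluster} of $\lambda$. The cluster is \emph{unsplit} if they are all equal. Let $Q_\lambda$ be a matrix whose columns are an orthonormal basis of the $\lambda$-eigenspace of $A$. For a set $\Theta$ of eigenvalues of $A\in\mptn(G)$, define
\[T_\Theta=\{B\in\mptncl(G): Q_\lambda\trans BQ_\lambda\text{ is a scalar matrix for all }\lambda\in\Theta\}.\]

\begin{lemma}
\label{lem:unsplit}
Let $\cM\subseteq\mptn(G)$ be a smooth submanifold through $A$ on which the clusters of $\Theta$ are unsplit. If $\dim T_\Theta\leq\dim\cM$, then every $A'\in\mptn(G)$ sufficiently near $A$ in which these clusters are unsplit belongs to $\cM$.
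\end{lemma}
\begin{proof}
The spectral subspace of a cluster depends smoothly on $A'$. Hence it has a smooth orthonormal basis $Q_\lambda(A')$ with $Q_\lambda(A)=Q_\lambda$. Let $\Phi(A')$ be the list of the traceless parts of $Q_\lambda(A')\trans A'Q_\lambda(A')$ for $\lambda\in\Theta$. It vanishes exactly when the clusters are unsplit. The derivative of $Q_\lambda(A')\trans A'Q_\lambda(A')$ at $A$ in the direction $B$ is
\[Q_\lambda\trans BQ_\lambda+\lambda(\dot Q_\lambda\trans Q_\lambda+Q_\lambda\trans\dot Q_\lambda)=Q_\lambda\trans BQ_\lambda,\]
so $\ker\dot\Phi=T_\Theta$. Composing $\Phi$ with a projection onto $\range(\dot\Phi)$ gives a submersion at $A$. Near $A$, the zero set of this submersion is a manifold of dimension $\dim T_\Theta$ that contains the zero set of $\Phi$, and hence contains $\cM$. By the assumption on dimensions, the three sets agree near $A$.
\end{proof}

\section{Bifurcation lemma with defect}
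\label{sec:bifur}

The first step is to observe that a defect of size $d$ is detected by $d$ eigenvectors. For a subspace $U\subseteq\R^n$, let $\Pi_U$ be the orthogonal projection onto $U$.

\begin{proposition}
\label{prop:detect}
Let $Z$ be one of $Z_S(A)$, $Z_M(A)$, and $Z_A(A)$. There is a subspace $U$, spanned by at most $\dim Z$ eigenvectors of $A$, such that $\Pi_UX\Pi_U\neq O$ for every nonzero $X\in Z$. If $Z=Z_A(A)$, then we may take $U\subseteq\ker A$.
\end{proposition}
\begin{proof}
Start with $U=\{0\}$. Suppose that $\Pi_UX\Pi_U=O$ for some nonzero $X\in Z$. Since $X$ commutes with $A$, the two matrices have a common eigenvector $u$ with $Xu\neq0$, and then $u\trans Xu\neq0$. If $AX=O$, then $u\in\range(X)\subseteq\ker A$. Adjoining $u$ to $U$ strictly decreases the dimension of $\{X\in Z:\Pi_UX\Pi_U=O\}$. The process therefore stops after at most $\dim Z$ steps.
\end{proof}

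\begin{theorem}[Bifurcation lemma with defect]
\label{thm:bifur}
Let $G$ be a graph and $A\in\mptn(G)$. Let $d$ be
\[\text{\rm (a) }\delta_S(A),\qquad\text{\rm (b) }\delta_M(A),\qquad\text{or\qquad{\rm (c)} }\delta_A(A).\]
There are a subspace $U$ spanned by at most $d$ eigenvectors of $A$, and constants $\epsilon,C>0$, with the following property. For every $M\in\Rsn$ with $\|M-A\|<\epsilon$, there are $A'\in\mptn(G)$ and $Y\in\Rsn$ with
\[\range(Y)\subseteq U\quad\text{and}\quad\|A'-A\|+\|Y\|\leq C\|M-A\|\]
such that, respectively,
\begin{enumerate}
\item[\rm (a)] $\spec(A')=\spec(M+Y)$ and $\delta_S(A')\leq d$,
\item[\rm (b)] $\oml(A')=\oml(M+Y)$ and $\delta_M(A')\leq d$, or
\item[\rm (c)] $\piner(A')=\piner(M+Y)$ and $\delta_A(A')\leq d$.
\end{enumerate}
In case {\rm (c)}, $U\subseteq\ker A$.
\end{theorem}
\begin{proof}
Let $Z$ be the space of dimension $d$ in question, and take $U$ from Proposition~\ref{prop:detect}. Let $\mathcal{Y}=\{Y\in\Rsn:\range(Y)\subseteq U\}$. We append the variable $Y\in\mathcal{Y}$ to the maps of \cite[Proposition~3.1]{FHLS}. In the three cases, put
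\[\begin{aligned}
F(B,K,Y)&=e^{-K}(A+B)e^K-Y,\\
F(B,K,c,Y)&=e^{-K}p_c(A+B)e^K-Y,\\
F(B,L,Y)&=(I+L)\trans(A+B)(I+L)-Y,
\end{aligned}\]
where $B\in\mptncl(G)$, $K\in\Rskewn$, $L\in\Rmn$, and $p_c(x)=x+\sum_{j<q(A)}c_jx^j$.

Each map sends the origin to $A$. By \eqref{eq:perp}, its derivative there has range $Z^\perp+\mathcal{Y}$. The orthogonal complement of this range is $\{X\in Z:\Pi_UX\Pi_U=O\}$, which is zero. By Theorem~\ref{thm:invft}, the equation $F=M$ has a solution for all $M$ near $A$. The solution is smooth in $M$, so it has norm $O(\|M-A\|)$.

Let $A'=A+B$. For small $\epsilon$, this matrix lies in $\mptn(G)$ and has defect at most $d$. In case (a), $A'$ is similar to $M+Y$. In case (b), $p_c(A')$ is similar to $M+Y$, and $p_c$ is strictly increasing on an interval containing $\spec(A')$. In case (c), $A'$ is congruent to $M+Y$.
\end{proof}

If $d=0$, then $Y=O$ and we recover \cite[Theorem~3.2]{FHLS}. In general the correction $Y$ is not under our control, but it leaves most eigenvalues alone.

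\begin{corollary}
\label{cor:prescribe}
Let $A\in\mptn(G)$ have eigenvalues $\lambda_1,\ldots,\lambda_n$. There is a set $\alpha$ of at least $n-\delta_S(A)$ indices with the following property. For every $\eta>0$ and all real numbers $\mu_i$, $i\in\alpha$, sufficiently near the corresponding $\lambda_i$, there is $A'\in\mptn(G)$ with $\|A'-A\|<\eta$ whose spectrum contains the multiset $\{\mu_i:i\in\alpha\}$.
\end{corollary}
\begin{proof}
Take $U$ from Theorem~\ref{thm:bifur}(a). Since $U$ is invariant under $A$, there is an orthonormal basis with $Au_i=\lambda_iu_i$ in which the vectors $u_i$, $i\in\alpha$, span $U^\perp$. Apply the theorem to $M=A+\sum_{i\in\alpha}(\mu_i-\lambda_i)u_iu_i\trans$. For $i\in\alpha$ we have $Yu_i=0$, so $(M+Y)u_i=\mu_iu_i$.
\end{proof}

To see that the count is optimal, we use a matrix that has the SMP but too few edges for the SSP. A matrix of this kind on $12$ vertices was verified computationally in \cite[Section~4]{IEPG2}. The next one can be checked by hand.

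\begin{example}
\label{ex:petersen}
Let $A$ be the adjacency matrix of the Petersen graph. Its vertices are the $2$-subsets of a $5$-set, with disjoint subsets adjacent, and $\spec(A)=\{-2^{(4)},1^{(5)},3\}$. The adjacency matrix $\overline A=A^2-3I$ of the complement lies in $Z_S(A)$. We claim that it spans $Z_S(A)$.

Let $X\in Z_S(A)$, and write $x(c;de)$ for its entry at the vertices $\{c,d\}$ and $\{c,e\}$. For distinct $a,b,c,d,e$, the symmetry of $AX$ gives
\begin{align}
x(c;de)+x(d;ce)&=x(a;be)+x(b;ae),\label{eq:pet1}\\
x(c;ad)+x(c;ae)&=x(b;ad)+x(b;ae).\label{eq:pet2}
\end{align}
Fix $a$. On the other four points, put $y(c,d)=x(c;ad)$ and $r_c=\sum_{d\neq c}y(c,d)$. Equation \eqref{eq:pet2} says that $y(c,b)-y(b,c)=r_c-r_b$. Equation \eqref{eq:pet1}, with the letters renamed, says that $y(c,b)+y(b,c)$ takes the same value on complementary pairs. Hence its sum $s$ over $b\neq c$ is independent of $c$. Adding these relations gives $2r_c=s+4r_c-\sum_br_b$. So $r_c$ is constant and $y$ is symmetric. It follows that $x(c;de)$ depends only on the set $\{c,d,e\}$. By \eqref{eq:pet1}, triples with adjacent complements have equal values, and the claim follows by connectivity.

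Thus $\delta_S(A)=1$. Since $\tr(A^2\overline A)=60\neq0$, we also have $\delta_M(A)=0$.
\end{example}

\begin{proposition}
For every $d\geq1$, there is a matrix $A$ with $\delta_S(A)=d$ for which the conclusion of Corollary~\ref{cor:prescribe} fails for every set $\alpha$ of more than $n-d$ indices.
\end{proposition}
\begin{proof}
First let $A$ be as in Example~\ref{ex:petersen}, and let $\Theta=\{-2,1\}$. Consider the linear map that sends $B\in\mptncl(G)$ to the traceless parts of $Q_\lambda\trans BQ_\lambda$, $\lambda\in\Theta$. If $(X_\lambda)$ is orthogonal to its range, then $\sum_\lambda Q_\lambda X_\lambda Q_\lambda\trans\in Z_M(A)=\{O\}$. So the map is onto, and $\dim T_\Theta=25-(9+14)=2$. By Lemma~\ref{lem:unsplit}, the only matrices in $\mptn(G)$ near $A$ with both clusters unsplit are those of the form $sA+tI$. Hence none has the spectrum $\{-2^{(4)},1^{(5)},3+\tau\}$ with $\tau\neq0$.

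For general $d$, take the direct sum of $d$ translates of $A$ with disjoint spectra. A matrix commuting with this sum is block diagonal, so the spectral defect is $d$. A set of more than $n-d$ indices contains all ten indices of some summand, and the preceding paragraph applies to that summand.
\end{proof}

\section{Applications}
\label{sec:app}

\subsection{Number of distinct eigenvalues}

\begin{theorem}
\label{thm:jump}
Let $A\in\mptn(G)$ with $2\leq q=q(A)<n$. Every neighborhood of $A$ contains a matrix $A'\in\mptn(G)$ with
\[q<q(A')\leq q+\min\{\delta_M(A)+1,\ q-1\}.\]
\end{theorem}
\begin{proof}
We obtain the two bounds separately. Let $d=\delta_M(A)$, and take $U$ from Theorem~\ref{thm:bifur}(b). Suppose first that each eigenspace of $A$ meets $U^\perp$ in dimension at most one. Then $n-q\leq\dim U\leq d$, and any $A'$ with simple eigenvalues will do. Such matrices are dense in $\mptn(G)$, since the discriminant of the characteristic polynomial is not identically zero on $\mptncl(G)$.

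Otherwise the eigenspace of some $\lambda$ meets $U^\perp$ in dimension at least two. Choose a unit vector $u$ in this intersection, and apply the theorem to $M=A+tuu\trans$ with small $t\neq0$. The eigenvalues of $M+Y$ on $U^\perp$ lie in $\spec(A)\cup\{\lambda+t\}$, and they include both $\lambda$ and $\lambda+t$. There are at most $d$ further eigenvalues on $U$. Hence $q<q(M+Y)\leq q+d+1$, and $q(A')=q(M+Y)$.

For the second bound, let $\lambda$ be a multiple eigenvalue, and translate $A$ so that a different eigenvalue is $0$. Let $P_\mu$ denote the spectral projections of $A$, and choose a vertex $v$ with $P_\lambda e_v\neq0$. Let $D$ be the positive diagonal matrix with $D^2=I+te_ve_v\trans$, where $t\neq0$ is small. Then $A'=DAD\in\mptn(G)$ is similar to $AD^2$, so
\[\det(zI-A')=\det(zI-A)\Bigl(1-t\sum_{\mu}\frac{\mu\|P_\mu e_v\|^2}{z-\mu}\Bigr).\]
The last factor has only simple poles, with one at $\lambda$ and none at $0$. Therefore the cluster of $0$ is unsplit, every other cluster takes at most two values, and the cluster of $\lambda$ takes exactly two.
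\end{proof}

Since $\delta_M(A')\leq\delta_M(A)$ for $A'$ near $A$, the theorem can be iterated to reach $n$ in steps of size at most $\delta_M(A)+1$. For defect zero this is the SMP case of \cite[Theorem~4.1]{FHLS}. We next show that the bound $2q-1$, which holds for every matrix, is optimal up to an additive $3$.

\begin{theorem}
\label{thm:sharp}
For every $k\geq7$, there are a connected graph $G$ and $A\in\mptn(G)$ with $q(A)=k$ such that every $A'\in\mptn(G)$ sufficiently near $A$ has $q(A')=k$ or $q(A')\geq2k-4$.
\end{theorem}

The matrix will be a sparse conjugate of $J\otimes I$ for a generic Jacobi matrix $J$. For $\psi\in\R^k$ and $0\leq i\leq k$, let $\rho_i(\psi)$ be the row vector
\[(\psi_{i-1}\psi_i,\ \psi_i^2,\ \psi_i\psi_{i+1},\ \psi_{i+1}^2,\ \psi_{i+1}\psi_{i+2}),\]
where a product is omitted if one of its indices is outside $\{1,\ldots,k\}$.

\begin{lemma}
\label{lem:generic}
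For $k\geq7$, there is a Jacobi matrix $J$ of order $k$ such that, for each $i$ and each five eigenvectors $\psi$ with distinct eigenvalues, the matrix with rows $\rho_i(\psi)$ has full column rank.
\end{lemma}
\begin{proof}
Fix $i$. We first find a Jacobi matrix for which all $k$ rows together have full column rank. By reversing the indices, we may assume $i\leq k/2$. By the three-term recurrence, the products $\psi_1^2,\psi_1\psi_2,\psi_2^2,\ldots$ are $\psi_1^2$ times polynomials of degrees $0,1,2,\ldots$ in the eigenvalue. If $i\leq2$, then the degrees occurring in $\rho_i$ are distinct and at most $5$, so any Jacobi matrix of order at least $6$ works. If $i>2$, then $i+4\leq k$. Take a symmetric tridiagonal matrix with simple eigenvalues that has a Jacobi direct summand on the indices $i-1,\ldots,i+4$. The case $i=2$ applies to this summand, and full rank persists for nearby Jacobi matrices.

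Now parametrize Jacobi matrices by their eigenvalues $\lambda_s$ and the weights $\omega_s$ given by the squared first components of the eigenvectors. Up to nonzero row and column factors, the entries of our matrix are products of two monic orthogonal polynomials of $\sum_s\omega_s\delta_{\lambda_s}$, evaluated at $\lambda_s$. The coefficients of these polynomials are rational functions of the parameters, invariant under permutations of the pairs $(\lambda_s,\omega_s)$. By the first paragraph, some choice of five rows has a maximal minor that is a nonzero rational function. By symmetry, every choice of five rows has one. Choose the parameters outside the zero sets of these finitely many functions, for all $i$.
\end{proof}

For an even integer $N$, call $\{x,x+1\}\subseteq\Z_N$ an \emph{$i$-pair} if $x\equiv i\pmod 2$. An $N\times N$ matrix is \emph{$i$-block} if it is a direct sum of $2\times2$ blocks on the $i$-pairs. Let $H_i$ be the $i$-block matrix all of whose blocks are
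\[\frac1{\sqrt2}\begin{bmatrix}1&1\\1&-1\end{bmatrix}.\]
It is symmetric and orthogonal.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $J$ from Lemma~\ref{lem:generic}, with diagonal entries $a_i$ and superdiagonal entries $b_i$, and let $N=4k$. Let $A$ be the symmetric block tridiagonal matrix with diagonal blocks $a_iI_N$ and superdiagonal blocks $b_iH_i$. Its graph $G$ is connected. Put $V_1=I$ and $V_i=H_1\cdots H_{i-1}$. Conjugation by $\bigoplus_iV_i$ takes $A$ to $J\otimes I_N$, so $q(A)=k$.

Replace $a_i$ and $b_i$ by nearby numbers, and $H_i$ by nearby orthogonal $i$-block matrices. This gives a manifold $\cM\subseteq\mptn(G)$ of dimension $2k-1+(k-1)N/2$, on which $q=k$ for the same reason. If $A'$ is near $A$ and $q(A')\leq2k-5$, then at least five clusters are unsplit. By Lemma~\ref{lem:unsplit}, it suffices to prove that $\dim T_\Theta\leq\dim\cM$ whenever $|\Theta|=5$.

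Let $B\in T_\Theta$. Its diagonal blocks $\Delta_i$ are diagonal matrices, and its superdiagonal blocks $B_i$ are $i$-block. If $\psi$ is a unit eigenvector of $J$ for $\lambda$, then we may take $Q_\lambda$ to have blocks $\psi_iV_i\trans$. Thus, for $\lambda\in\Theta$,
\begin{equation}\label{eq:compress}
\sum_{i=1}^k\psi_i^2D_i+\sum_{i=1}^{k-1}\psi_i\psi_{i+1}S_i\in\R I,
\end{equation}
where $D_i=V_i\Delta_iV_i\trans$ and $S_i=V_i(B_iH_i+H_iB_i\trans)V_i\trans$. Let $\cD_i$ be the space of matrices $V_i\Delta V_i\trans$ with $\Delta$ diagonal. Every symmetric $i$-block matrix has the form $\Delta+H_i\Delta'H_i$ with $\Delta$ and $\Delta'$ diagonal. Hence $D_i\in\cD_i$ and $S_i\in\cD_i+\cD_{i+1}$.

For $0\leq i\leq k$, consider the traceless diagonal matrices that are constant on each $i$-pair. They commute with $H_i$. Let $\cC_i$ be the space of their conjugates by $V_i$, or equivalently by $V_{i+1}$; for $i=0$ and $i=k$ use the one that is defined. Let $\cR_i$ be the span of $V_i\diag((-1)^x)V_i\trans$. The $(i-1)$-pairs and the $i$-pairs together form a connected cycle, so a dimension count gives
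\[\cD_i=\R I\oplus\cC_{i-1}\oplus\cC_i\oplus\cR_i.\]
We claim that
\begin{equation}\label{eq:direct}
\cD_1+\cdots+\cD_k=\R I\oplus\bigoplus_{i=0}^k\cC_i\oplus\bigoplus_{i=1}^k\cR_i.
\end{equation}
By induction, it is enough to show that $\cD_m\cap(\cD_1+\cdots+\cD_{m-1})\subseteq\R I\oplus\cC_{m-1}$ for $m\geq2$.

Define the \emph{width} of a matrix to be the largest cyclic distance between the row and column of a nonzero entry. Elements of $\cD_j$ have width at most $\max\{0,2j-3\}$. Suppose that the diagonal matrix $\Delta$ is not constant on some $(m-1)$-pair $\{x,x+1\}$. Then $H_{m-1}\Delta H_{m-1}$ has width $1$, and its $(x,x+1)$-entry is nonzero. After conjugation by $H_{m-2}$, the width is $3$ and the $(x-1,x+2)$-entry is $\pm\frac12$ times that entry. The same happens at each further conjugation, since the matchings alternate and $2m-3<N/2$. Hence $V_m\Delta V_m\trans$ has width exactly $2m-3$, and it does not lie in $\cD_1+\cdots+\cD_{m-1}$. This proves \eqref{eq:direct}.

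Take the $\cC_i$-component of \eqref{eq:compress}. Only $S_{i-1}$, $D_i$, $S_i$, $D_{i+1}$, and $S_{i+1}$ contribute, and their coefficients are the entries of $\rho_i(\psi)$. By Lemma~\ref{lem:generic}, all their $\cC_i$-components vanish. The $\cR_i$-component involves only $S_{i-1}$, $D_i$, and $S_i$, and is treated in the same way. Thus every $D_i$ and $S_i$ is scalar. This means that $\Delta_i$ is scalar and that $B_iH_i$ is a scalar plus a skew-symmetric $i$-block matrix. Therefore
\[\dim T_\Theta\leq k+(k-1)(1+N/2)=\dim\cM.\qedhere\]
\end{proof}

\subsection{Cycles}

Every ordered multiplicity list allowed by the cycle $C_n$ is allowed with the SMP \cite[Theorem~4.2]{FHLS}. The corresponding statement for spectra and the SSP was left open there. We prove it by a separate argument, which shows that every spectrum of a cycle has a realization of defect zero.

Label the cycle $1,\ldots,n$ in order. For $A\in\mptn(C_n)$, let $A^-$ be obtained by negating the $(1,n)$- and $(n,1)$-entries.

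\begin{lemma}
\label{lem:flip}
If $A^-$ has simple eigenvalues, then $A$ has the SSP.
\end{lemma}
\begin{proof}
Let $X\in Z_S(A)$, and let $K$ be the skew-symmetric matrix that agrees with $X$ above the diagonal. For $i<j$, the $(i,j)$-entries of $A^-K-KA^-$ and $AX-XA$ agree term by term. Indeed, a nonzero term uses an entry of $K$ below the diagonal exactly when it uses a negated entry of $A^-$, and the two signs cancel. The diagonal of $A^-K-KA^-$ is zero because $K$ vanishes on the edges. This commutator is symmetric, so it is $O$. Hence $K$ is a polynomial in $A^-$ and is symmetric. Thus $K=O$ and $X=O$.
\end{proof}

\begin{theorem}
\label{thm:cycle}
Every spectrum of a matrix in $\mptn(C_n)$ is the spectrum of a matrix in $\mptn(C_n)$ with the SSP.
\end{theorem}
\begin{proof}
Let the spectrum be $\lambda_1\leq\cdots\leq\lambda_n$, and put $\chi(z)=\prod_j(z-\lambda_j)$. By \cite{Ferguson80}, all indices $j$ with $\lambda_j=\lambda_{j+1}$ have the same parity. We follow the standard construction of periodic Jacobi matrices \cite{Ferguson80}, keeping the product of the edge entries small.

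The numbers $\mu_j=(\lambda_j+\lambda_{j+1})/2$, $1\leq j<n$, are distinct. With $P(z)=\prod_j(z-\mu_j)$, interlacing gives
\[\frac{\chi(z)}{P(z)}=z-a-\sum_{j}\frac{r_j}{z-\mu_j},\]
where $r_j\geq0$, with equality exactly when $\lambda_j=\lambda_{j+1}$. The numbers $P'(\mu_j)$ alternate in sign. So for all small $\tau\neq0$ of a suitable sign, we have $r_j>4\tau/P'(\mu_j)$ for every $j$. Fix such a $\tau$ for which $\chi+4\tau$ has simple roots; this excludes only finitely many values. There are nonzero real numbers $\alpha_j,\gamma_j$ with
\[(\alpha_j+\gamma_j)^2=r_j\quad\text{and}\quad\alpha_j\gamma_j=\tau/P'(\mu_j).\]

Let $b=(\sum_j\alpha_j^2)^{1/2}$. Take a Jacobi matrix $J$ of order $n-1$ with eigenvalues $\mu_j$ and unit eigenvectors $v_j$ satisfying $v_j(1)=\alpha_j/b$. Let $\pi$ be the product of its superdiagonal entries. The corner entry of $(zI-J)^{-1}$ is $\pi/P(z)$, so $v_j(1)v_j(n-1)=\pi/P'(\mu_j)$. With $c=\tau/(b\pi)$, it follows that $cv_j(n-1)=\gamma_j$.

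Border $J$ by a vertex $n$ with diagonal entry $a$, joined to $1$ with entry $b$ and to $n-1$ with entry $c$. By the Schur complement formula, the resulting $A\in\mptn(C_n)$ has characteristic polynomial $\chi$. The product of its edge entries is $\tau$. The two $n$-cycles contribute $-2\tau$ to the expansion of $\det(zI-A)$, and the other terms do not depend on the signs of the edge entries. Hence $\det(zI-A^-)=\chi+4\tau$, and Lemma~\ref{lem:flip} applies.
\end{proof}

\section{Gaps in the number of distinct eigenvalues}
\label{sec:gap}

Theorem~\ref{thm:sharp} concerns only matrices near $A$, so it leaves open whether the missing values occur elsewhere in $\mptn(G)$. The next theorem shows that the strong property cannot be removed from \cite[Theorem~4.1]{FHLS}.

\begin{theorem}
\label{thm:gap}
For every $w\geq2$, there is a connected graph $G$ of maximum degree $5$ such that $q(G)=5w-4$ and no $A\in\mptn(G)$ satisfies
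\[5w-4<q(A)<6w-4.\]
\end{theorem}

We will show that a matrix with few distinct eigenvalues decomposes into Jacobi matrices with identical ends. Two such Jacobi matrices that share too many eigenvalues must share all of them.

Three ingredients are borrowed. The use of distances goes back to the unique shortest path bound \cite[Theorem~3.2]{AACFMN}. Decoupling by cancellation around $4$-cycles is known in physics as Aharonov--Bohm caging \cite{VMD}. The sparse orthogonal pattern below is that of CMV matrices \cite{CMV}, and closely related patterns appear in \cite{sparse}.

\subsection{The graph}

Put $\ell=2w-2$ and $k=2\ell+w=5w-4$, so that $k+w=2(\ell+w)=6w-4$. There are connected $4$-regular graphs of arbitrarily large girth \cite{ES}. Let $\Gamma$ be one with girth greater than $4(k+w)$. Let $(v_i)_{i\in\Z_N}$ be an Euler tour of $\Gamma$. Here $N=2|V(\Gamma)|$, and every vertex is visited twice. The graph $G$ consists of the following.
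\begin{itemize}
\item For each vertex $v_i=v_{i'}$ of $\Gamma$, with $i\neq i'$, a path on $w$ vertices called a \emph{core}. Its ends are the \emph{ports} $p_i$ and $p_{i'}$.
\item For each $j\in\Z_N$, a path on $\ell$ vertices called a \emph{leg}. One end is its \emph{root} $r_j$, and the other is its \emph{tip}.
\item The edges $p_ir_j$ for all $m$ and all $i\in\{2m,2m+1\}$ and $j\in\{2m-1,2m,2m+1,2m+2\}$.
\end{itemize}
The edges of the last kind form a connected bipartite graph on the ports and roots. Its pattern is that of the orthogonal matrix $H_0H_1$.

Let $T$ be a Jacobi matrix of order $\ell$. A Jacobi matrix of order $k$ \emph{has ends $T$} if its last $\ell$ rows and columns form $T$, and its first $\ell$ rows and columns form $T$ in reverse order.

\begin{proposition}
\label{prop:decouple}
If $A\in\mptn(G)$ and $q(A)\leq k+w$, then $A$ is orthogonally similar to a direct sum of Jacobi matrices of order $k$, all having the same ends $T$.
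\end{proposition}
\begin{proof}
The cores and legs form a forest. After a diagonal similarity with entries $\pm1$, we may therefore assume that the entries on their edges are positive. Let $T_r$ be the Jacobi matrix on the leg with root $r$, listed from the root, and let $g_r(z)$ be the $(r,r)$-entry of $(zI-T_r)^{-1}$. Let $B$ be the square submatrix of $A$ whose rows are the ports and whose columns are the roots. The main task is to prove that
\begin{equation}\label{eq:selfenergy}
B\diag(g_r)B\trans\text{ is diagonal.}
\end{equation}

\medskip\noindent\textbf{Step 1: passing to a cover.}
Let $\cT$ be the universal covering tree of $\Gamma$. The Euler tour, repeated periodically, lifts to doubly infinite paths in $\cT$, which we call \emph{lines}. Every edge of $\cT$ is on one line, and every vertex is on two. Repeat the construction of $G$ on $\cT$: each line receives its own ports, legs, and port--root edges, and each vertex receives a core joining its two ports. The resulting graph $\tilde G$ covers $G$. Let $\tilde A$ be the lift of $A$. Since the lines are edge-disjoint paths in a tree, each port of $\tilde G$ is a cut vertex. It separates its own line from the rest of its core and from the other line meeting that core.

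Place each core and leg of $\tilde G$ at the corresponding vertex of $\cT$. Adjacent vertices of $\tilde G$ are then placed at distance at most $2$. Distinct lifts of a vertex of $G$ are placed at distinct lifts of a vertex of $\Gamma$, so their distance in $\tilde G$ exceeds $2(k+w)$.

Let $f$ be the minimal polynomial of $A$, so that $\deg f\leq k+w$. An entry of $f(A)$ is the sum of the entries $f(\tilde A)_{uv}$, where $u$ is a fixed lift of its row and $v$ runs over the lifts of its column. At most one such $v$ is within distance $k+w$ of $u$. Hence $f(\tilde A)=O$, and every power of $\tilde A$ is a linear combination of the powers below $k+w$. Consequently the formal series $R=\sum_{j\geq0}\tilde A^jz^{-j-1}$ satisfies
\begin{equation}\label{eq:range}
R_{uv}=0\quad\text{whenever }u\text{ and }v\text{ are at distance at least }k+w.
\end{equation}

\medskip\noindent\textbf{Step 2: ports on a line do not interact.}
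Let $x\neq y$ be ports on the same line. Follow the core of $x$ to its other port, step to an adjacent root, and continue to the tip $u$ of that leg. This is the unique shortest path from $x$ to $u$, and it has length $\ell+w-1$. Define $v$ from $y$ in the same way. Every walk from $u$ to $v$ passes through $x$ and then $y$, and these two vertices are not adjacent. So $u$ and $v$ are at distance at least $2(\ell+w)=k+w$.

Splitting each walk at its first visit to $x$ and its last visit to $y$ gives $R_{uv}=\phi R_{xy}\phi'$. Here $\phi$ and $\phi'$ are the generating series of the initial and final portions. Both are nonzero, since each has a unique shortest walk. By \eqref{eq:range}, $R_{xy}=0$.

Fix $y$, and let $\xi$ be the column of $R$ indexed by $y$. Then $(zI-\tilde A)\xi=e_y$, and $\xi_y=z^{-1}+\cdots\neq0$. We have shown that $\xi$ vanishes at every other port $x$ of the line. It also vanishes at the core neighbor of such an $x$, because $x$ separates that vertex from $y$. For a root $r$ on the line, the equations on its leg give $\xi_r=g_r\tilde A_{ry}\xi_y$. The equation at $x$ now reads
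\[\sum_r\tilde A_{xr}\,g_r\,\tilde A_{ry}=0,\]
where $r$ runs over the roots. Two ports of $G$ with a common adjacent root have indices differing by at most $3$. They lift, together with all their common adjacent roots, to a single line. This proves \eqref{eq:selfenergy}.

\medskip\noindent\textbf{Step 3: the decomposition.}
Since $g_r=z^{-1}+\cdots$, it follows from \eqref{eq:selfenergy} that $BB\trans$ is diagonal. The matrix $B$ is square and has no zero row, so $B=DW$ with $D$ positive diagonal and $W$ orthogonal. By \eqref{eq:selfenergy} again, $W\diag(g_r)=\diag(h_x)W$ for some functions $h_x$. Thus $g_r=h_x$ whenever the root $r$ is adjacent to the port $x$. By connectivity, all $g_r$ are equal.

The function $g_r$ determines $T_r$, so all $T_r$ equal a single matrix $T$. The submatrix of $A$ on the legs is therefore $I_N\otimes T$. Conjugate $A$ by $W\otimes I_\ell$ on the legs and by the identity on the cores. This preserves $I_N\otimes T$ and replaces $B$ by $BW\trans=D$. Each port is now joined to one leg of its own, which is the required decomposition.
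\end{proof}

\subsection{Jacobi matrices with the same ends}

\begin{proposition}
\label{prop:bezout}
Two Jacobi matrices of order $k$ with the same ends $T$ either have the same spectrum or share at most $4w-4$ eigenvalues.
\end{proposition}
\begin{proof}
Let $P$ and $Q$ be the characteristic polynomials of $T$ and of $T$ without its first row and column. They are coprime, of degrees $\ell$ and $\ell-1$.

Consider the first of the two matrices. Let $c_0$ be the characteristic polynomial of its central $w\times w$ block. Let $c'$, $c''$, and $c'''$ be those obtained after deleting the first index, the last index, and both, respectively. Let $\beta,\gamma>0$ be the squares of the entries joining this block to the two ends. The characteristic polynomial of the whole matrix is $F(z;P,Q)$, where
\[F(z;s,t)=c_0s^2-c_1st+c_2t^2,\qquad c_1=\beta c'+\gamma c'',\qquad c_2=\beta\gamma c'''.\]
Note that $\deg c_j=w-j$. By the Desnanot--Jacobi identity, $c'c''-c_0c'''$ is the product of the squared superdiagonal entries of the block. So at each root of $c_0$, all of which are real, $c'$ and $c''$ have the same strict sign and $c_1\neq0$. Hence $F$ is a primitive binary form over $\R[z]$. Define $\tilde F$ in the same way from the second matrix, and assume that the spectra differ, so that $F\neq\tilde F$.

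At a common eigenvalue, the two forms vanish at the nonzero point $(P(z),Q(z))$. Therefore $z$ is a root of their resultant
\[(c_0\tilde c_2-\tilde c_0c_2)^2-(c_0\tilde c_1-\tilde c_0c_1)(c_1\tilde c_2-\tilde c_1c_2).\]
This polynomial has degree at most $4w-4$, and we are done unless it is identically zero.

In that case the forms have a common factor over $\R(z)$. They are not proportional over $\R(z)$, since they are primitive and distinct, and $c_0$ and $\tilde c_0$ are monic. By Gauss's lemma, $F=HF_1$ and $\tilde F=H\tilde F_1$ for linear forms $H,F_1,\tilde F_1$ over $\R[z]$, with $F_1$ and $\tilde F_1$ not proportional.

Give $z$ and $t$ weight $1$, and give $s$ weight $0$. Then $F$ and $\tilde F$ have weighted degree $w$. If $H$ has weighted degree $e$, then $F_1$ and $\tilde F_1$ have weighted degree $w-e$. Also $e\geq1$, because $c_2\neq0$ forces $H$ to involve $t$. A common eigenvalue is a root either of $H(z;P,Q)$ or of the determinant of the coefficients of $F_1$ and $\tilde F_1$. These are nonzero polynomials, of degrees at most $\ell+e$ and $2(w-e)-1$. The number of common eigenvalues is thus at most
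\[\ell+2w-e-1\leq\ell+2w-2=4w-4.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take the diagonal to be zero, the entries on the cores and legs to be $1$, and $B=H_0H_1$. The conjugation in Step~3 turns this matrix into a direct sum of adjacency matrices of the path on $k$ vertices. So it has exactly $k$ distinct eigenvalues.

Now let $A\in\mptn(G)$ with $q(A)<k+w$, and decompose it by Proposition~\ref{prop:decouple}. If two summands had different spectra, then Proposition~\ref{prop:bezout} would give
\[q(A)\geq2k-(4w-4)=k+w.\]
Hence all summands have the same spectrum, and $q(A)=k$.
\end{proof}

\section{Concluding remarks}

The variable $Y$ in Theorem~\ref{thm:bifur} supplies the missing transversal directions, as the parameters do in Arnol'd's versal deformations \cite{Arnold71}. Proposition~\ref{prop:detect} confines those directions to a small invariant subspace, and this is what allows the remaining eigenvalues to be prescribed exactly.

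Two constants are left undetermined. For small perturbations of a matrix with $q\geq7$ distinct eigenvalues, the best general upper bound in Theorem~\ref{thm:jump} lies between $2q-4$ and $2q-1$, and we do not know its exact value. For the whole class $\mptn(G)$, let $q<q'$ be consecutive attained numbers of distinct eigenvalues. Theorem~\ref{thm:jump} gives $q'<2q$ for $q\geq2$, while Theorem~\ref{thm:gap} gives examples with $q'>6q/5$ and $q$ arbitrarily large. The longest possible gap above $q$ is therefore of linear order, but we have not determined whether the ratio $q'/q$ can approach $2$.

\end{document}
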